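\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{\mathbb R\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\CAT}{CAT}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title[An optimal inequality for orientable CAT(0) surfaces]{An optimal
systolic inequality for orientable CAT(0) surfaces of genus at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed orientable nonpositively curved surface of
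genus at least two satisfies $\area\geq 3(\sqrt2-1)\sys^2$, and that the
constant can be raised to $1.243$ from genus three on. Thus the singular
flat metric on the Bolza surface, known to be optimal in genus two, is
optimal among all these surfaces. The proof combines an estimate for the
edges of a Voronoi cell with an average over the center of the cell. The
same method reduces a question of Katz and Sabourau, on the third minimal
systolic area in nonpositive curvature, to the single surface $4\rp^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Nonpositively curved surfaces of small area}
\label{s1}

The first optimal inequalities between the area of a surface and the
length of its shortest noncontractible loop are due to C.~Loewner and
P.~Pu \cite{Pu}, for the torus and the projective plane. The Klein bottle
was added to the list by C.~Bavard \cite{Bav86}. In nonpositive curvature,
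M.~Katz and S.~Sabourau found the optimal inequalities for two more
surfaces \cite{KS06, KS15}, and have recently begun to compare the optimal
constants of different topological types \cite{KS24, KS26}.

Let $M$ be a closed connected surface with a metric. We write $\sys(M)$
for the length of a shortest noncontractible loop, and
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}
\]
for the \emph{systolic area}. By a \emph{$\CAT(0)$ metric} we mean a
smooth Riemannian metric of curvature $K\leq0$, possibly with finitely
many conical singularities of total angle greater than $2\pi$.

Among such metrics, the least systolic area is $\sqrt3/2$ on the torus
and $1$ on the Klein bottle. On Dyck's surface $3\rp^2$ it is
\begin{equation}
\label{dyck}
1+\tfrac1{12}\big(169-38\sqrt{19}\big)^{1/2}=1.1527\ldots,
\end{equation}
see \cite{KS15}. In genus two it is
\begin{equation}
\label{bolza}
3(\sqrt2-1)=1.2426\ldots,
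\end{equation}
and is attained by a metric on the Bolza surface made of six flat regular
octagons \cite{KS06}.

It is unclear whether the least systolic area grows with $|\chi(M)|$.
Katz and Sabourau \cite{KS24, KS26} proved that the torus and the Klein
bottle occupy the first two places among all $\CAT(0)$ surfaces. They left
the third place open, and proposed Dyck's surface as a candidate. Among
orientable surfaces their estimates leave already the second place
undecided, since in genus three they give only $\sigma\geq1.148$. We
settle the orientable problem.

\begin{theorem}
\label{main}
Let $M$ be a closed orientable surface of genus $g\geq2$ with a $\CAT(0)$
metric. Then
\begin{equation}
\label{opt}
\area(M)\geq 3(\sqrt2-1)\,\sys(M)^2,
\end{equation}
and the constant is optimal. If $g\geq3$, then $\sigma(M)\geq1.243$. In
particular, equality in \eqref{opt} occurs only in genus two.
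\end{theorem}

The case $g=2$, and with it the optimality of the constant, is the theorem
of \cite{KS06}. The case $g\geq4$ follows from \cite{KS24, KS26}. The new
case is $g=3$. Without orientability, we obtain the following.

\begin{theorem}
\label{nonor}
A closed $\CAT(0)$ surface $M$ satisfies $\sigma(M)\geq1.153$ if
$\chi(M)\leq-3$, and $\sigma(M)\geq1.059$ if $\chi(M)=-2$.
\end{theorem}

In view of \eqref{dyck} and \eqref{bolza}, the third place therefore
belongs to $3\rp^2$ or to $4\rp^2$. We do not decide between these two.
The old and new bounds are compared in Figure~\ref{f1}. A note added to
\cite{KS26} reports that the inequality $\sigma>1$ for $\chi<0$ has since
been obtained without a curvature assumption; we make no use of this.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|}
\hline
 & $4\rp^2$ & $5\rp^2$ & genus three\\
\hline\hline
bound of \cite{KS26} & 1.002 & 1.078 & 1.148\\
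\hline
present bound & 1.059 & 1.153 & 1.243\\
\hline
value to be exceeded & 1.1527\ldots & 1.1527\ldots & 1.2426\ldots\\
\hline
\end{tabular}
\caption{\textsf{Lower bounds for the $\CAT(0)$ systolic area}}
\label{f1}
\end{figure}

The area of a disk of radius $\frac12\sys$ is not enough for
Theorem~\ref{main}: for a hyperbolic metric of genus three it yields only
$\sigma\geq1.195\ldots$ We use a slightly larger disk, and estimate the
part of it which is cut off by the sides of the concentric Voronoi cell.
The control of Voronoi cells through the Euler characteristic is due to
Bavard \cite{Bav92, Bav96} for hyperbolic metrics, and to Katz and
Sabourau \cite{KS06, KS26} for $\CAT(0)$ metrics. Here we also use the way
in which the sides are paired. The pairing forces many of the loops dual
to the sides to have a corner at the center. Such a loop can be shortened
unless there is much curvature near the center, and this pushes the
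corresponding sides outward.

Section~\ref{s2} estimates the curvature of a disk, on average over its
center. The Voronoi cell is studied in Sections~\ref{s3} and~\ref{s4}.
Theorem~\ref{main} is proved in Section~\ref{s5}, and Theorem~\ref{nonor}
in Section~\ref{s6}.

\begin{remark}
It suffices to treat smooth metrics. Near a conical point, the metric is
$e^{2u}|dz|^2$, where $u$ is subharmonic and tends to $-\infty$ at the
point. Replace $u$ by $\phi\circ u$, where $\phi$ is smooth, convex and
nondecreasing, is constant on $(-\infty,-n-1]$, and is the identity on
$[-n,\infty)$. The new metric is smooth, nonpositively curved, and no
smaller than the old one. Its area tends to the original area as
$n\to\infty$.
\end{remark}

\section{The average curvature of a disk}
\label{s2}

From now on the metric is smooth, $\chi=\chi(M)<0$, and $\sys(M)=1$. Put
\[
A=\area(M),\qquad d\kappa=-K\,dA,\qquad
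k=\frac{\kappa(M)}{A}=\frac{2\pi|\chi|}{A}.
\]
Open disks $B(x,r)$ of radius $r\leq\frac12$ are embedded. In the
universal cover, exponential maps do not decrease distances, and the
angles of a triangle are at most those of its Euclidean comparison
triangle \cite[Chapter II.1]{BH}.

In polar coordinates about $x$ the metric is $dr^2+J^2d\theta^2$, where
$J_{rr}=-KJ$, and $J=0$, $J_r=1$ at $r=0$. Integrating, we get
\begin{align}
\label{len}
\length\partial B(x,r)&=2\pi r+\int_0^r\kappa(B(x,t))\,dt
&&(r<\tfrac12),\\
\label{ar}
\area B(x,r)&=\pi r^2+\frac12\int_M\big(r-\dist(x,z)\big)_+^2\,d\kappa(z)
&&(r\leq\tfrac12).
\end{align}

\begin{lemma}
\label{pd}
For $0<r\leq\frac12$, we have
\[
\iint\big(r-\dist(y,z)\big)_+^2\,d\kappa(y)\,d\kappa(z)\geq
\frac{\kappa(M)^2}{A}\cdot\frac{\pi r^4}{6}.
\]
\end{lemma}

\begin{proof}
Let $0<s\leq r$. Denote by $\omega_s(t)$ the area of the intersection of
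two Euclidean disks of diameter $s$ with centers at distance $t$. Let
$j_y\geq1$ be the Jacobian of $\exp_y$, viewed as a function on
$B_y=B(y,s/2)$. Put $f_y=j_y^{-1/2}$ on $B_y$ and $f_y=0$ elsewhere. Then
$\int f_y\,dA\geq\pi s^2/4$.

If $w\in B_y\cap B_z$, the triangle $ywz$ has perimeter less than $1$, so
it lifts to the universal cover. Hence
$|\exp_y^{-1}w-\exp_y^{-1}z|<s/2$. It follows that
$\exp_y^{-1}(B_y\cap B_z)$ has Euclidean area at most
$\omega_s(\dist(y,z))$. The same holds with $y$ and $z$ exchanged, and so
\[
\int f_yf_z\,dA\leq\frac12\int_{B_y\cap B_z}
\Big(\frac1{j_y}+\frac1{j_z}\Big)dA\leq\omega_s(\dist(y,z)).
\]
The Cauchy--Schwarz inequality for the function $\int f_y\,d\kappa(y)$ now
gives
\begin{equation}
\label{hat}
\iint\omega_s(\dist(y,z))\,d\kappa\,d\kappa\geq
\frac{\kappa(M)^2}{A}\Big(\frac{\pi s^2}4\Big)^2=
\frac{\kappa(M)^2}{A}\int_{\R^2}\omega_s(|u|)\,du.
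\end{equation}

It is classical that $(r-t)_+^2$ is a positive mixture of the functions
$\omega_s$, cf.~\cite{Gn}. Explicitly,
\begin{equation}
\label{mix}
(r-t)_+^2=\frac{4r}\pi\int_0^r\frac{\omega_s(t)\,ds}{s\sqrt{r^2-s^2}}.
\end{equation}
Indeed, both sides vanish for $t\geq r$, together with their first
derivatives. Since $\omega_s'(t)=-\sqrt{s^2-t^2}$ for $t<s$, the second
derivative of the right side at $t\in(0,r)$ is
\[
\frac{4rt}\pi\int_t^r\frac{ds}{s\sqrt{(s^2-t^2)(r^2-s^2)}}=2.
\]
Integrate \eqref{hat} against the weight in \eqref{mix}, and note that the
integral of $(r-|u|)_+^2$ over $\R^2$ is $\pi r^4/6$.
\end{proof}

By Fubini's theorem, $\int\kappa(B(x,r))\,dA(x)=\int\area
B(y,r)\,d\kappa(y)$. Thus \eqref{ar} and Lemma~\ref{pd} yield
\begin{equation}
\label{mean}
\frac1A\int_M\kappa(B(x,r))\,dA(x)\geq\pi kr^2+\frac{\pi k^2}{12}r^4
\qquad(r\leq\tfrac12).
\end{equation}
This already disposes of all but a few surfaces. The next inequality,
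without its last term, is due to Katz and Sabourau \cite{KS24}.

\begin{proposition}
\label{prelim}
We have
\[
A\geq\frac\pi4+\frac{\pi k}{192}+\frac{\pi k^2}{23040}.
\]
In particular, $A>1.243$ if $\chi\leq-5$, and $A>1.153$ if $\chi=-4$.
\end{proposition}

\begin{proof}
By \eqref{ar}, we have
$A\geq\frac\pi4+\int_0^{1/2}(\frac12-r)\,\kappa(B(x,r))\,dr$ for every
$x$. Averaging and using \eqref{mean} gives the inequality. If
$\chi\leq-5$ and $A\leq1.243$, then $k>25.27$ and its right side exceeds
$1.28$. If $\chi=-4$ and $A\leq1.153$, then $k>21.79$ and its right side
exceeds $1.2$. Both are absurd.
\end{proof}

\section{Voronoi cells and Euclidean lenses}
\label{s3}

Fix $x\in M$ and write $d=\dist(x,\cdot)$. The lifts of $x$ define a
Voronoi decomposition of the universal cover. The boundary of a cell
projects onto the cut locus $\Gamma$ of $x$.

There are no conjugate points. So if $y\neq x$ is joined to $x$ by $p$
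minimizing geodesics, then $p$ is finite, and near $y$ the function $d$ is
the minimum of $p$ smooth functions with distinct unit gradients. For
$p=2$, the set $\Gamma$ is near $y$ a smooth arc transverse to both
geodesics. For $p\geq3$, it consists of $p$ such arcs issuing from $y$.
Thus $\Gamma$ is a finite graph whose complement is an open disk.

We split each vertex of valence greater than three into a trivalent tree,
keeping the complement a disk. The new edges are regarded as having length
zero, and as located at the original vertex. With this convention $\Gamma$
is trivalent, and Euler's formula shows that it has
\begin{equation}
\label{euler}
2|\chi|+2\ \text{ vertices}\qquad\text{and}\qquad
3|\chi|+3\ \text{ edges.}
\end{equation}
Cutting along $\Gamma$ gives a polygon $V$, with two sides for each edge
and three corners for each vertex. Every point of $\partial V$ determines
a minimizing geodesic from $x$. As the point goes around $\partial V$, the
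initial direction of this geodesic makes one full turn, weakly
monotonically.

\begin{definition}
The \emph{height} $c(e)$ of an edge $e$ is the minimum of $d$ on the
closed edge. We choose a point of $e$ where it is attained. Its copies on
the two sides of $V$ corresponding to $e$ are the \emph{marked points}
of~$e$.
\end{definition}

The marked points determine two distinct minimizing geodesics with the
same endpoints, also when $e$ has length zero. These form a
noncontractible loop $\gamma_e$ of length $2c(e)$. In particular,
$c(e)\geq\frac12$.

Fix $R>\frac12$. Two Euclidean disks of radius $R$, with centers at
distance $2h$, meet in a lens of area
\[
L(h)=2R^2\arccos(h/R)-2h\sqrt{R^2-h^2}\qquad(h\leq R).
\]
We have $L'(h)=-4\sqrt{R^2-h^2}$. Put $L(h)=0$ for $h\geq R$, and
$L_e=L(c(e))$. The following estimate is proved by a computation in
parallel coordinates, in the tradition of F.~Fiala \cite{Fi}.

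\begin{proposition}
\label{lens}
We have
\[
\area B(x,R)\geq\pi R^2+\frac12\int_M(R-d)_+^2\,d\kappa-\sum_eL_e .
\]
\end{proposition}

\begin{proof}
Let $b=b(\theta)$ be the smaller of $R$ and the distance to the cut point
in the direction $\theta$. Two integrations by parts give
\begin{align*}
\int_0^bJ\,dr={}&\frac{R^2}2+\frac12\int_0^b(R-r)^2(-K)J\,dr\\
&-\Big[(R-b)J(b)+\tfrac12(R-b)^2J_r(b)\Big].
\end{align*}
Integrate over $\theta$. It remains to show that the integral of the
bracket, over the two sides of an edge $e$, is at most $L_e$. We may
assume that $e$ has positive length and that $c=c(e)<R$.

Lift $e$ to an arc of the equidistant curve of two lifts $x_1,x_2$ of $x$.
Note that $\dist(x_1,x_2)\leq2c$. Let $s$ be the arclength on this arc,
$T$ its unit tangent, and $t(s)$ the distance to $x_1$ and $x_2$. Write
$t'=\sin\psi$ with $|\psi|<\frac\pi2$. Let $\xi_i$ be the gradient of the
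distance from $x_i$, and let $k_i=J_r/J>0$ be the geodesic curvature of
the circle about $x_i$. On the side facing $x_i$ we have
\[
J\,|d\theta|=\cos\psi\,ds,\qquad J_r\,|d\theta|=k_i\cos\psi\,ds.
\]
The vectors $\xi_1,\xi_2$ lie on opposite sides of $T$, each at angle
$\frac\pi2-\psi$ from it. Since $\nabla_T\xi_i=k_i(T-\xi_i\sin\psi)$, the
vector $\xi_i$ turns toward $T$ at the rate $k_i\cos\psi$, relative to a
parallel field. Therefore
\[
2\psi'=(k_1+k_2)\cos\psi>0.
\]

It follows that the lowest point divides $e$ into at most two arcs, along
each of which $t$ increases from the value $c$. Orient such an arc so that
$\psi\geq0$, and let $[c,t_1]$ be the range of $t$ on the part of it where
$t\leq R$. The contribution of this arc is
\begin{align*}
&\int2(R-t)\cos\psi\,ds+\int(R-t)^2\,d\psi\\
&\qquad\leq\int_c^{t_1}2(R-t)(\cot\psi+\psi)\,dt
+\int_{t_1}^R2(R-t)\,\frac\pi2\,dt,
\end{align*}
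where we integrated the second term by parts.

The triangle formed by $x_1$, $x_2$ and the point of the arc at height $t$
has angle $\pi-2\psi$ at that point. By comparison,
\[
\psi\geq\psi_0(t):=\arccos(c/t).
\]
The function $\cot\psi+\psi$ decreases on $(0,\frac\pi2]$ to the value
$\frac\pi2$, and $\cot\psi_0+\psi_0=(t\psi_0)'$. So the contribution of
the arc is at most
\[
\int_c^R2(R-t)(t\psi_0)'\,dt=\int_c^R2t\arccos(c/t)\,dt=\tfrac12L(c).
\qedhere
\]
\end{proof}

We also keep track of the region which the disk fails to cover. Put
\[
U=\{d>R\},\qquad\Delta(x)=\sum_eL_e-\area(U).
\]
Proposition~\ref{lens} gives
\begin{equation}
\label{basic}
A\geq\pi R^2+\int_0^R(R-r)\,\kappa(B(x,r))\,dr-\Delta(x).
\end{equation}

Call an edge \emph{high} if $c(e)>R$, and let $H\subset\Gamma$ be the
union of the closed high edges. A high edge lies in $U$ and has $L_e=0$.

\begin{lemma}
\label{comp}
Distinct components of $H$ lie in distinct components of $U$.
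\end{lemma}

\begin{proof}
Pushing points away from $x$ along minimizing geodesics retracts $U$ onto
$U\cap\Gamma$. So two vertices in the same component of $U$ are joined by
a simple path in $U\cap\Gamma$. Such a path consists of high edges.
\end{proof}

\section{Shortcuts near the center}
\label{s4}

We now fix the two radii
\[
R=\tfrac{21}{40},\qquad\rho=\tfrac16,
\]
and put $L_0=L(\frac12)=0.0107237\ldots$ Thus $L_e\leq L_0$ for all $e$.

An arc of $\partial V$ projects radially to an arc of the circle
$\partial B(x,\rho)$. We define its \emph{angle} to be the length of the
projection divided by $\rho$. By \eqref{len}, the total angle of
$\partial V$ is
\begin{equation}
\label{theta}
\Theta=\Theta(x)=2\pi+\frac1\rho\int_0^\rho\kappa(B(x,r))\,dr\geq2\pi.
\end{equation}
Put $h(\beta)=\frac12+\rho\,(1-\sin\frac\beta2)$ for $0\leq\beta\leq\pi$,
and $h(\beta)=\frac12$ for $\beta\geq\pi$. Define
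\[
\ell(\beta)=L(h(\beta)),\qquad D(\beta)=\pi\big(h(\beta)-R\big)_+^2 .
\]
The function $\ell$ is nondecreasing, and equals $L_0$ for $\beta\geq\pi$.
With $\beta_0=2\arcsin\frac{17}{20}=2.03\ldots$, we have $\ell=0$ on
$[0,\beta_0]$ and $D=0$ on $[\beta_0,\infty)$.

\begin{lemma}
\label{short}
Let $\beta$ be the angle of either arc of $\partial V$ between the marked
points of an edge $e$. Then $L_e\leq\ell(\beta)$. If $D(\beta)>0$, then
$e$ is high, and the component of $U$ containing $e$ has area at least
$D(\beta)$.
\end{lemma}

\begin{proof}
We first show that $c(e)\geq h(\beta)$, for which we may assume
$\beta<\pi$. By convexity, $J(r,\theta)\leq\frac r\rho J(\rho,\theta)$ for
$r\leq\rho$. Hence the sector of $B(x,\rho)$ under the given arc is the
image of a flat sector, of radius $\rho$ and angle $\beta$, under a
$1$-Lipschitz map. The loop $\gamma_e$ contains the two radii bounding
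this sector. Replace them by the image of the chord of the flat sector.
This does not change the free homotopy class, so
\[
2c(e)-2\rho+2\rho\sin\tfrac\beta2\geq1,
\]
as required. The bound on $L_e$ follows. If $h(\beta)>R$, the open disk of
radius $h(\beta)-R<\frac12$ about any point of $e$ lies in $U$. Its area
is at least $D(\beta)$ by \eqref{ar}.
\end{proof}

For $i=1,2$, let $\tau_i\beta-w_i$ be the tangent line to $\ell$ at the
point $b_i$ given in Figure~\ref{f2}. Explicitly,
\[
\tau_i=\tfrac13\sqrt{R^2-h(b_i)^2}\,\cos\tfrac{b_i}2,\qquad
w_i=\tau_ib_i-\ell(b_i).
\]
The figure also lists values of the auxiliary function
$q_i(\beta)=\frac i3D(\beta)+\tau_i\beta$ at a point $a_i$.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||r|r|}
\hline
 & $i=1$ & $i=2$\\
\hline\hline
$b_i$ & $\pi-0.28$ & $\pi-0.31$\\
$h(b_i)$ & $0.5016307$ & $0.5019981$\\
$\ell(b_i)$ & $0.0096964$ & $0.0094697$\\
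$\tau_i$ & $0.0072047$ & $0.0079093$\\
$w_i$ & $0.0109206$ & $0.0129262$\\
\hline
$a_i$ & $1.17$ & $1.46$\\
$q_i(a_i)$ & $0.0110093$ & $0.0134986$\\
$q_i'(a_i)$ & $-0.0000174$ & $-0.0000299$\\
\hline
\end{tabular}
\caption{\textsf{Two tangent lines. The points $a_i,b_i$ are exact; the
other entries are rounded to seven decimals}}
\label{f2}
\end{figure}

\begin{lemma}
\label{tangent}
For $i=1,2$ and all $\beta\geq0$, we have
\[
\ell(\beta)-\tfrac i3D(\beta)\leq\tau_i\beta-w_i.
\]
\end{lemma}

\begin{proof}
On $(\beta_0,\pi)$, the second derivative of $\ell$ has the sign of
\[
h\,(h')^2-(R^2-h^2)\,h''.
\]
The first term decreases and the second increases. So there is a point
$\beta_*$ such that $\ell$ is convex on $[\beta_0,\beta_*]$ and concave on
$[\beta_*,\infty)$; here we use $\ell'(\pi)=0$. At $b_i$ the first term is
less than $10^{-4}$ and the second exceeds $9\cdot10^{-4}$. Thus
$b_i>\beta_*$, and the tangent line lies above $\ell$ on
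$[\beta_*,\infty)$. At $\beta_0>2$ the line is positive while $\ell$
vanishes. By convexity it lies above $\ell$ on $[\beta_0,\beta_*]$, too.

On $[0,\beta_0]$ we must show that $q_i\geq w_i$. There $D$ is convex,
being a multiple of the square of a nonnegative convex function. Since
$|\beta-a_i|<2$, we get $q_i(\beta)\geq q_i(a_i)-2|q_i'(a_i)|>w_i$.
\end{proof}

Put $\Phi_i(S)=\tau_iS-3w_i$. Figure~\ref{f2} shows that, for $S\geq2\pi$,
\begin{equation}
\label{phi}
\begin{aligned}
L_0&\leq\Phi_1(S)\leq0.01251+0.00721\,(S-2\pi),\\
L_0&\leq\Phi_2(S)\leq0.01092+0.00791\,(S-2\pi).
\end{aligned}
\end{equation}

\begin{lemma}
\label{three}
Let $S\geq2\pi$ and $p\geq3$. If $\beta_1,\ldots,\beta_p\geq0$ have sum at
most $S$, then
\[
\sum_j\ell(\beta_j)\leq\Phi_i(S)+\tfrac i3\,D\big(\min_j\beta_j\big)
\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Let $n$ be the number of $\beta_j$ exceeding $\beta_0$. If $n\leq1$, the
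left side is at most $L_0$, and we use \eqref{phi}. If $n\geq3$, apply
Lemma~\ref{tangent} to these $n$ numbers, to get the bound
$\tau_iS-nw_i\leq\Phi_i(S)$. If $n=2$, apply it to these two numbers and
to the smallest $\beta_j$, and add.
\end{proof}

We will bound $\Delta(x)$ by an affine function of $\Theta(x)$. Such a
bound deteriorates when there is much curvature near $x$, but the
curvature term in \eqref{basic} then makes up for the loss.

\begin{proposition}
\label{aver}
Suppose that $\Delta(x)\leq C+\mu\,(\Theta(x)-2\pi)$ for all $x\in M$,
where $0\leq\mu\leq0.05$. Then $A\geq F(k)$, where
\[
F(k)=\pi R^2-C+\Big(\frac{81}{12800}-\frac\mu{108}\Big)\pi k
+\Big(\frac{107}{153600}-\frac\mu{6480}\Big)\frac{\pi k^2}{12}
\]
is an increasing function of $k\geq0$.
\end{proposition}

\begin{proof}
By \eqref{basic} and \eqref{theta},
\begin{align*}
A\geq\pi R^2-C&+\int_0^{1/2}\Big(R-r-\frac\mu\rho\,\mathbf 1_{r<\rho}\Big)
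\kappa(B(x,r))\,dr\\
&+\tfrac12\big(R-\tfrac12\big)^2\kappa\big(B(x,\tfrac12)\big).
\end{align*}
The weight in the integral is nonnegative, as $\mu/\rho\leq0.3<R-\rho$. We
may therefore average over $x$ and insert \eqref{mean}. Evaluating the
integrals gives $F(k)$.
\end{proof}

\section{Four special vertices in genus three}
\label{s5}

Let $M$ be orientable of genus three. By \eqref{euler}, the graph $\Gamma$
has $10$ vertices and $15$ edges. Label the corners of $V$ cyclically by
$\Z/30$, and let side $i$ run from corner $i$ to corner $i+1$.

Suppose side $i$ is glued to side $j$. By orientability, corner $i$ is
identified with corner $j+1$, and these two corners flank one end of the
corresponding edge. Put $\nu(i)=j+1$. The cycles of the permutation $\nu$
have length three and correspond to the vertices of $\Gamma$.

Let $n(i)\in\{1,\ldots,29\}$ represent $\nu(i)-i$. The sum of $n(i)$ over
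the three corners of a vertex is $30$ or $60$. We call the vertex
\emph{special} if the sum is $30$. The following is a case of G.~Chapuy's
trisection lemma \cite{Ch}; we include a proof.

\begin{lemma}
There are exactly four special vertices.
\end{lemma}

\begin{proof}
If sides $i$ and $j$ are glued, then $n(i)+n(j)\equiv2$ modulo $30$. Also
$n(i)\neq1$, since $j\neq i$. Hence $n(i)+n(j)=32$. So the number $p$ of
special vertices satisfies $30p+60(10-p)=15\cdot32$, that is, $p=4$.
\end{proof}

To the edge end flanked by corners $i$ and $j+1$, we assign the angle
$\beta$ of the positively oriented arc of $\partial V$ from the marked
point of side $i$ to that of side $j$. This arc is contained in the arc
from corner $i$ to corner $\nu(i)$. Consequently:
\begin{enumerate}
\item[(a)] the angles of the three ends at a special vertex have sum at
most~$\Theta$;
\item[(b)] the angles of the two ends of an edge have sum $\Theta$.
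\end{enumerate}

\begin{proposition}
\label{genus3}
In genus three, every $x\in M$ satisfies
\[
\Delta(x)\leq3L_0+3\Phi_1(\Theta)+\Phi_2(\Theta).
\]
\end{proposition}

\begin{proof}
Call an edge \emph{free} if neither of its ends is at a special vertex,
and \emph{shared} if both are. There are $15$ edges, and $12$ ends at
special vertices. So the number of free edges exceeds the number of shared
edges by three.

We give a weight to each of these $12$ ends. If its edge $e$ is not
shared, the weight is $L_e$. If $e$ is shared, then by (b) one of its ends
has angle at least $\pi$. We give this end the weight $L_0$, and the other
end the weight $L_e$. By Lemma~\ref{short}, an end of angle $\beta$ always
has weight at most $\ell(\beta)\leq L_0$.

Let $W$ be the total weight, and $m$ the number of high free edges. A
shared edge contributes $L_0+L_e$ to $W$, and therefore
\begin{equation}
\label{count}
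\sum_eL_e\leq(3-m)L_0+W.
\end{equation}
For a special vertex $v$, let $W(v)$ be the weight of its three ends. If
$v\in H$, let $U_v$ be the component of $U$ containing $v$; otherwise let
$U_v$ be empty. By (a) and Lemmas~\ref{short} and~\ref{three},
\begin{equation}
\label{wv}
W(v)\leq\Phi_i(\Theta)+\tfrac i3\area(U_v)\qquad(i=1,2).
\end{equation}

Suppose first that no component of $H$ contains all four special vertices.
Then some special vertex lies outside $H$, or in a component containing at
most one other special vertex. Use \eqref{wv} with $i=2$ for this vertex,
and with $i=1$ for the other three. By Lemma~\ref{comp}, each component of
$U$ receives a total coefficient of at most $1$. Thus
$W\leq3\Phi_1(\Theta)+\Phi_2(\Theta)+\area(U)$, and the proposition
follows from \eqref{count}.

Suppose now that one component of $H$ contains all four. Let $Y\subset H$
be a minimal tree containing them. We claim that
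\begin{equation}
\label{claim}
W-mL_0\leq L_0+3\Phi_1(\Theta)+\area(U).
\end{equation}
This suffices, by \eqref{count} and the inequality
$L_0\leq\Phi_2(\Theta)$. There are three cases.

\emph{Case 1: the tree $Y$ contains a shared edge.} This edge is high, so
its two ends have total weight $L_0$. By (a) and (b), the four other ends
at its two endpoints have angles with sum at most $2\Theta-\Theta=\Theta$.
By Lemma~\ref{three} with $p=4$ and Lemma~\ref{short}, their total weight
is at most $\Phi_1(\Theta)+\frac13\area(U)$. Add \eqref{wv}, with $i=1$,
for the two remaining special vertices.

\emph{Case 2: no edge of $Y$ is shared, and some special vertex $v$ is not
a leaf of $Y$.} Two ends at $v$ have weight zero, so $W(v)\leq L_0$. Add
\eqref{wv}, with $i=1$, for the other three special vertices.

\emph{Case 3: no edge of $Y$ is shared, and the four special vertices are
leaves of $Y$.} A tree with four leaves and valence at most three has an
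edge joining two vertices which are not leaves. This edge is free and
high, so $m\geq1$. Any special vertex $v$ has an end of weight zero, whence
$W(v)-mL_0\leq L_0$. We conclude as in Case~2.

This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $g=2$, inequality \eqref{opt} and a metric attaining equality are
given in \cite{KS06}. For $g\geq4$, apply Proposition~\ref{prelim}.

Let $g=3$. By Proposition~\ref{genus3} and \eqref{phi}, we may apply
Proposition~\ref{aver} with
\[
C=0.08063,\qquad\mu=0.02954.
\]
If $A\leq1.243$, then $k=8\pi/A>20.219$, and so
\[
A\geq F(20.219)>0.86590-0.08063+0.38458+0.07406>1.2439.
\]
This contradiction completes the proof.
\end{proof}

\section{Nonorientable surfaces}
\label{s6}

The count of special vertices depends on orientability. On an arbitrary
surface we use all the vertices of $\Gamma$ instead, at the price of a
larger angle sum.

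\begin{proposition}
\label{any}
On any closed surface with $\chi<0$, every point $x$ satisfies
\[
\Delta(x)\leq(|\chi|+1)\,\Phi_2(\Theta)+\tfrac12\tau_2\Theta.
\]
\end{proposition}

\begin{proof}
The marked points divide the sides of $V$ into half-sides. For a vertex
$v$, let $\epsilon_v$ be the total angle of the six half-sides adjacent to
its three corners, and put $S_v=\Theta+\epsilon_v$. Then
$\sum_v\epsilon_v=\Theta$.

Let $\alpha_e$ be the angular distance between the marked points of $e$,
that is, the smaller of the angles of the two arcs between them. An end of
$e$ at $v$ is flanked by two corners of $v$. By the triangle inequality,
$\alpha_e$ is at most the angular distance between these corners plus the
angles of the two half-sides along this end. The mutual angular distances
of three corners have sum at most $\Theta$. Hence the numbers $\alpha_e$
for the three ends at $v$ have sum at most $S_v$.

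Let $Z(v)$ be the sum of $L_e$ over the three ends at $v$. By
Lemmas~\ref{short} and~\ref{three} and by \eqref{phi}, we have the
following bounds.
\begin{itemize}
\item If $v\notin H$, then $Z(v)\leq\Phi_2(S_v)$.
\item If $v$ is a leaf of $H$, then
$Z(v)\leq\Phi_2(S_v)+\frac23\area(U_v)$, where $U_v$ is the component of
$U$ containing $v$. Also $Z(v)\leq2L_0$.
\item If $v$ has valence two in $H$, then $Z(v)\leq L_0\leq\Phi_2(S_v)$.
\item If $v$ has valence three in $H$, then $Z(v)=0$.
\end{itemize}

A component of $H$ with $j$ leaves has at least $j-2$ vertices of valence
three. Match all but at most two of its leaves with distinct vertices of
valence three. A matched pair $v,v'$ satisfies
\[
Z(v)+Z(v')\leq2L_0\leq\Phi_2(S_v)+\Phi_2(S_{v'}).
\]
Summing over all vertices and using Lemma~\ref{comp}, we obtain
\[
2\sum_eL_e=\sum_vZ(v)\leq\sum_v\Phi_2(S_v)+\tfrac43\area(U).
\]
By \eqref{euler}, the sum on the right equals
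$(2|\chi|+2)\Phi_2(\Theta)+\tau_2\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonor}]
For $\chi\leq-4$, apply Proposition~\ref{prelim}. In the other two cases
we combine Propositions~\ref{any} and~\ref{aver} with \eqref{phi}.

For $\chi=-3$, we may take $C=0.06854$ and $\mu=0.0356$. If $A\leq1.153$,
then $k>16.348$, and we reach the contradiction
\[
A>0.86590-0.06854+0.30807+0.04835>1.1537.
\]
For $\chi=-2$, we may take $C=0.05762$ and $\mu=0.0277$. If $A\leq1.059$,
then $k>11.866$, and we reach the contradiction
\[
A>0.86590-0.05762+0.22633+0.02552>1.060.\qedhere
\]
\end{proof}

\begin{thebibliography}{Bav96}

\bibitem[Bav86]{Bav86} Bavard, C.: In\'egalit\'e isosystolique pour la
bouteille de Klein. {\em Math. Ann.} \textbf{274} (1986), 439--441.

\bibitem[Bav92]{Bav92} Bavard, C.: La systole des surfaces
hyperelliptiques. {\em Pr\'epubl. \'Ec. Norm. Sup. Lyon} \textbf{71}
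(1992).

\bibitem[Bav96]{Bav96} Bavard, C.: Disques extr\'emaux et surfaces
modulaires. {\em Ann. Fac. Sci. Toulouse Math.} (6) \textbf{5} (1996),
191--202.

\bibitem[BH99]{BH} Bridson, M.; Haefliger, A.: Metric spaces of
non-positive curvature. {\em Grundlehren Math. Wiss.} \textbf{319},
Springer, Berlin, 1999.

\bibitem[Ch11]{Ch} Chapuy, G.: A new combinatorial identity for
unicellular maps, via a direct bijective approach. {\em Adv. in Appl.
Math.} \textbf{47} (2011), 874--893.

\bibitem[Fi41]{Fi} Fiala, F.: Le probl\`eme des isop\'erim\`etres sur les
surfaces ouvertes \`a courbure positive. {\em Comment. Math. Helv.}
\textbf{13} (1940/41), 293--346.

\bibitem[Gn99]{Gn} Gneiting, T.: Radial positive definite functions
generated by Euclid's hat. {\em J. Multivariate Anal.} \textbf{69} (1999),
88--119.

\bibitem[KS06]{KS06} Katz, M.; Sabourau, S.: An optimal systolic
inequality for CAT(0) metrics in genus two. {\em Pacific J. Math.}
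\textbf{227} (2006), 95--107.

\bibitem[KS15]{KS15} Katz, M.; Sabourau, S.: Dyck's surfaces, systoles,
and capacities. {\em Trans. Amer. Math. Soc.} \textbf{367} (2015),
4483--4504.

\bibitem[KS24]{KS24} Katz, M.; Sabourau, S.: Nonpositively curved surfaces
are Loewner (2024). See \texttt{arXiv:2404.00757}

\bibitem[KS26]{KS26} Katz, M.; Sabourau, S.: Klein bottle and optimal
systolic inequality for nonpositively curved surfaces (2026). See
\texttt{arXiv:2609.06705}

\bibitem[Pu52]{Pu} Pu, P.M.: Some inequalities in certain nonorientable
Riemannian manifolds. {\em Pacific J. Math.} \textbf{2} (1952), 55--71.

\end{thebibliography}

\end{document}
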